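\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Quasiflats in $2$--dimensional Artin groups]{Inscribed polygons and quasiflats in $2$--dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F36, 20F06}
\keywords{two-dimensional Artin group, quasiflat, van Kampen diagram}

\begin{abstract}
Huang and Osajda proved that every quasiflat in a two-dimensional Artin group lies at finite Hausdorff distance from a finite union of atomic sectors. We give a short, self-contained proof. It uses ordinary reduced diagrams, made CAT(0) by replacing each cell with an inscribed polygon, in place of metric systolicity. One lemma about parallelograms handles the three Euclidean triangle groups together, and each sector is read off from a single generic geodesic ray.
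\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}
The \emph{Artin group} $A_\Gamma$ of a finite simple graph $\Gamma$, whose edges carry integer labels $m\ge2$, is generated by the vertices of $\Gamma$. Each edge $\{a,b\}$ with label $m$ imposes the relation $aba\cdots=bab\cdots$, with $m$ letters on each side. By Charney and Davis \cite{CD}, $A_\Gamma$ has cohomological dimension at most two exactly when the labels of every triangle in $\Gamma$ satisfy
\begin{equation}\label{eq:dim}
\frac1{m_1}+\frac1{m_2}+\frac1{m_3}\le1 .
\end{equation}
We assume \eqref{eq:dim} throughout, and write $X$ for the universal cover of the presentation complex. A \emph{quasiflat} is the image of a quasi-isometric embedding $\E^2\to X$.

Huang and Osajda \cite{HO} described all quasiflats in $X$. Their theorem is the starting point for the quasi-isometric rigidity results of \cite{HO,HOV}. The purpose of this paper is to prove it by elementary plane geometry.

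\subsection*{Background}
Top-dimensional quasiflats are known to be close to finite unions of standard sectors in symmetric spaces and buildings \cite{KL,EF}, in CAT(0) $2$--complexes and cube complexes \cite{BKS,Hua}, and in a large class of hierarchically hyperbolic spaces \cite{BHS}. For two-dimensional Artin groups in general, the only earlier proof we know is that of \cite{HO}. It thickens $X$ to the metrically systolic complex of \cite{HOsys}, approximates the quasiflat there, and retracts the result to $X$. It then studies edge orientations separately for the three Euclidean triangle groups, finds a first singular ray, and develops sectors from it one after another.

Diagrams over Artin presentations go back to \cite{AS,Pr}; see \cite{OS} for flat parts of non-positively curved diagrams. Closest to our starting point is the work of Blufstein, Minian and Sadofschi Costa \cite{BMS}. They assign angles to a reduced diagram and show that \eqref{eq:dim} makes the curvature non-positive. Martin and Przytycki \cite{MP} classified periodic flats in the Deligne complex by following a distinguished diagonal in each cell, again treating the three triangle groups in turn.

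\subsection*{Structure of quasiflats}
The eight kinds of \emph{atomic sector} are recalled in Definition~\ref{def:atomic}. The following is \cite[Theorems 1.1 and 9.2]{HO}, including the disjointness asserted in the second of these.

\begin{theorem}\label{thm:main}
Let $A_\Gamma$ be two-dimensional and let $Q$ be the image of an $(L,A)$--quasi-isometric embedding $\E^2\to X$. Then $Q$ is at finite Hausdorff distance from a union of finitely many atomic sectors.

More precisely, there are a cell complex $Y$ homeomorphic to the plane, a combinatorial map $\phi\colon Y\to X$, and pairwise disjoint subcomplexes $S_1,\dots,S_n\subset Y$ such that
\begin{enumerate}
\item $d_H(\phi(Y),Q)$ and $n$ are bounded in terms of $L$, $A$ and $\Gamma$;
\item each restriction $\phi|_{S_i}$ is an atomic sector;
\item $d_H(S_1\cup\dots\cup S_n,\,Y)<\infty$.
\end{enumerate}
\end{theorem}

No result of \cite{HO} or \cite{HOsys} is used. We need only van Kampen's lemma, basic CAT(0) geometry, and standard facts about Coxeter and Artin groups. We do not reprove the theorem of \cite{HO} on general metrically systolic complexes, or the applications to rigidity.

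\subsection*{Comments on the proof}\

\smallskip\noindent\emph{Step 1.} Draw each cell of a reduced diagram as a regular polygon, and keep only the convex hull of those vertices where the diagram branches. The angles of these inscribed polygons are the weights of \cite{BMS}, so the inequality in Lemma~\ref{lem:angle} is theirs. We include a proof because we need the equality cases, which are the vertex types of \cite[Section 4]{HO}. Since the weights come from an actual metric, a limit of reduced diagrams along $Q$ is a CAT(0) plane $Y$. Quadratic growth makes it flat outside a compact set, as in \cite{BKS,HO}.

\smallskip\noindent\emph{Step 2.} The flat part of $Y$ has five kinds of tile. It contains convex pieces of Coxeter tilings (compare \cite[Section 6]{HO}), whose walls are co-oriented by the edges of $Y$. We show that no parallelogram has two opposite sides pointing out and the other two pointing in. This takes the place of the case analysis in \cite[Section 7]{HO}.

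\smallskip\noindent\emph{Step 3.} A comparison of areas shows that the Coxeter pieces have only finitely many corners in total. Outside a compact set, therefore, the lines along which the pattern of the tiling changes are straight and do not end.

\smallskip\noindent\emph{Step 4.} We follow a geodesic ray in a generic direction. If it crosses infinitely many such lines, they are parallel and we obtain a half-flat. Otherwise we obtain a sector with a uniform pattern, because a line interrupting that pattern would have to cross the ray. Finitely many rays account for all of $Y$. The elementary rules for passing from one layer of tiles to the next have counterparts in \cite[Section 9]{HO}.

\subsection*{On the structure of the paper}
Section~\ref{sec:plane} constructs $Y$, and Section~\ref{sec:local} lists its tiles. Section~\ref{sec:atomic} recalls the atomic sectors. Sections~\ref{sec:walls}, \ref{sec:corners} and~\ref{sec:rays} carry out Steps 2, 3 and~4 respectively.

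\section{Quasiflats and reduced diagrams}\label{sec:plane}

\subsection{Preliminaries on diagrams}
The vertices of $X$ are the elements of $A_\Gamma$, and its edges are directed and labelled by generators. We give each $2$--cell the metric of a regular polygon with unit sides. A $2$--cell comes from an edge of $\Gamma$, its \emph{support}. When a cell is under discussion, $m$ denotes the label of its support.

The boundary of a cell is embedded, as one sees by projecting to the Coxeter group. It consists of two directed \emph{halves}, which run from the \emph{source} to the \emph{sink}. These two vertices are the \emph{tips}. The \emph{level} of a vertex in the cell is its distance from the source along the boundary. A cell is determined by its support and source. Hence it is also determined by its support, one of its edges, and the levels of the ends of that edge.

A \emph{diagram} is a combinatorial map $\phi\colon D\to X$, where $D$ is a finite singular disc or a surface without boundary. We pull back labels, directions, supports and levels. The diagram is \emph{reduced} if cells sharing an edge have different images. Equivalently:
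\begin{itemize}
\item[(R)] if two cells with the same support share an edge, then each end of that edge has different levels in the two cells.
\end{itemize}

Let $D$ be reduced. An interior vertex of valence two has \emph{type O}. A \emph{side} is a maximal edge path whose inner vertices have type O, and its \emph{size} is its number of edges. A side is \emph{foreign} if it separates cells with different supports. Two consecutive edges of a cell determine its support, so foreign sides have size one. A vertex of type O is not a tip, since it would be the same tip of both its cells. So every side is a directed path within a half, and (R) shows that its size is at most $m-1$.

\subsection{Straightening}
Replace each cell of $D$ by the convex hull, in the regular $2m$--gon, of its vertices not of type O. We call this polygon a \emph{tile}. It contains the \emph{centre} of the $2m$--gon in its interior, and has both tips as vertices. The diameter from source to sink is its \emph{axis}. Each side becomes a chord, which has the same length in the two adjacent tiles. So $D$ becomes a piecewise Euclidean complex with finitely many shapes. Identifying tiles with cells in finitely many standard ways, we make $\phi$ Lipschitz, with a constant depending only on $\Gamma$. From now on a \emph{vertex} is a vertex of a tile, unless type O is specified.

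By the inscribed angle theorem, consecutive sides of sizes $k$ and $l$ meet at the angle
\begin{equation}\label{eq:angle}
\pi-\frac{(k+l)\pi}{2m},
\end{equation}
and a side of size $k$ with an end at a tip meets the axis at the angle
\begin{equation}\label{eq:axis}
\frac{(m-k)\pi}{2m}.
\end{equation}

\begin{lemma}\label{lem:angle}
The total angle at an interior vertex $v$ of a reduced diagram is at least $2\pi$. If it equals $2\pi$, in which case we call $v$ \emph{flat}, then $v$ has one of the following types.
\begin{itemize}
\item[(I)] There are four tiles with the same support, in which $v$ has levels $0,j,m,j'$ in cyclic order, with $0<j,j'<m$. The sides between them have sizes $m-j,\,j,\,j',\,m-j'$. Thus each side runs from the source of one of its tiles to the sink of the other.
\item[(II)] Two foreign edges with the same label form a directed path through $v$. On each side of this path lie two tiles with a common support, separated by a side of size $m-1$, where $m$ is the label of that support. All four angles are right.
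\item[($\triangle$)] There are three tiles and three foreign edges. The supports form a triangle of $\Gamma$ with equality in \eqref{eq:dim}.
\item[($\square$)] There are four squares and four foreign edges.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that no side at $v$ is foreign. The labels of the edges at $v$ alternate, so the valence is even and at least four. By (R), no three consecutive edges are all incoming or all outgoing. Call a tile \emph{middle} if it has one incoming and one outgoing edge at $v$. The number of middle tiles is even and positive. The two sides at $v$ of a middle tile lie in one half, so the angle between them is at least $\pi/2$ by \eqref{eq:angle}.

If there are four or more middle tiles, the total angle is at least $2\pi$. Equality would force every tile to be middle and every side to reach a tip in both its tiles. An outgoing side would then end at the sink of both, contrary to (R). If there are two middle tiles, the valence is four and the levels are $0,j,m,j'$. The sizes of the sides are at most those listed in (I), so their sum $s$ is at most $2m$. The total angle is $4\pi-s\pi/m\ge2\pi$, with equality only in type I.

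Now suppose that some side is foreign. The foreign sides divide the tiles at $v$ into \emph{fans}, and consecutive fans have different supports. By \eqref{eq:angle}, the angle of a fan is
\[
\pi-\frac{\pi}{m}+\sum_{\sigma}\Bigl(1-\frac{\operatorname{size}(\sigma)}{m}\Bigr)\pi ,
\]
where $\sigma$ runs over its inner sides. So a \emph{thin} fan, consisting of one tile, has angle $\pi-\pi/m\ge\pi/2$. Any other fan is \emph{thick} and has angle at least $\pi$. Equality holds only for two tiles separated by a side of size $m-1$. In that case the levels of $v$ are $\{0,1\}$ or $\{m-1,m\}$, so the two edges bounding the fan have the same label, and one is incoming and the other outgoing.

Two or more thick fans give a total of at least $2\pi$, with equality only in type II. Suppose there is exactly one. A single thin fan would be bounded by the same two differently labelled edges as the thick one, and so would have the same support. Hence there are at least two thin fans, and the total is at least $2\pi$. In the case of equality there would be exactly two, and the edges bounding the thick fan would have the same label. The two thin fans would then have the same support, which is impossible.

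Finally, suppose that all fans are thin. If there are three, we apply \eqref{eq:dim}. If there are more, the total is at least $2\pi$, with equality only for four squares.
\end{proof}

A simply connected piecewise Euclidean $2$--complex with finitely many shapes is CAT(0) if every embedded loop in a vertex link has length at least $2\pi$ \cite[Chapter II.5]{BH}. So reduced singular discs are CAT(0).

\subsection{The approximating plane}

\begin{prop}\label{prop:plane}
Let $Q$ be the image of an $(L,A)$--quasi-isometric embedding $q\colon\E^2\to X$. There are a reduced diagram $\phi\colon Y\to X$ and a constant $M=M(L,A,\Gamma)$ such that
\begin{enumerate}
\item $d_H(\phi(Y),Q)\le M$;
\item $Y$ is a CAT(0) plane, and balls of radius $R\ge1$ in $Y$ have area at most $MR^2$;
\item all but finitely many vertices of $Y$ are flat.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, bounds depend only on $L$, $A$ and $\Gamma$. Send each point of $\Z^2$ to a vertex near its $q$--image, and each grid edge to a shortest edge path. Fill the loop assigned to each unit square using a bounded number of cells within a bounded distance. Let $\mu(c)$ be the total number of times that the cell $c$ is used. Then $\mu$ vanishes outside a bounded neighbourhood of $Q$, and its sum over any ball of radius $R\ge1$ is $O(R^2)$.

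Let $\gamma_n$ be the loop assigned to $\partial[-n,n]^2$. In the free group $\pi_1(X^{(1)})$, it is a product of conjugates of cell boundaries and their inverses in which each cell $c$ occurs at most $\mu(c)$ times. Take a shortest such product. Van Kampen's lemma \cite[Sections V.1--V.2]{LS} turns it into a singular disc diagram $\phi_n\colon D_n\to X$, with cells given by the factors and with boundary $\gamma_n$ up to backtracks. This diagram is reduced, because cancelling a pair of cells would give a shorter product without increasing any multiplicity.

Fix a ball in $X$. For large $n$ it misses $\gamma_n$, and the number of cells of $D_n$ whose images meet it is bounded independently of $n$. By a diagonal argument, a subsequence converges to a proper reduced diagram $\phi\colon Y'\to X$, where $Y'$ is a surface without boundary. Convergence means that, over each fixed ball, $D_n$ agrees with $Y'$ for large $n$. The limit has at most $\mu(c)$ cells over $c$. So $\phi(Y')$ lies near $Q$, and the area bound in (2) holds since $\phi$ is Lipschitz.

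Choose a Lipschitz map $p\colon X\to\E^2$ with $pq$ at bounded distance from the identity; to do so, extend the inverse of $q$ from a sparse net, one coordinate at a time. Then $qp$ moves the points of $\phi(Y')$ a bounded distance, and $p\phi$ is proper. For large $n$ the loop $p\gamma_n$ winds once around the origin, so $p\phi_n$ has odd degree over the origin. This degree depends only on a neighbourhood of the fibre, which is common to $D_n$ and $Y'$ for large $n$. Hence some component $Y$ of $Y'$ is mapped with odd degree, and therefore onto $\E^2$. This gives (1).

A loop in $Y$ lies in $D_n$ for large $n$. It contracts there within a neighbourhood whose radius is its length, since $D_n$ is CAT(0). For large $n$ this neighbourhood is part of $Y$. So $Y$ is simply connected, and it is a CAT(0) plane by Lemma~\ref{lem:angle}.

Let $2\pi+e(v)$ be the total angle at $v$, and fix a point $o$ inside a tile. Circles about $o$ consist of finitely many circular arcs. By Gauss--Bonnet and the first variation formula, the circle of radius $R$ has length
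\[
2\pi R+\sum_v e(v)\max\{0,R-d(o,v)\}.
\]
Integrating and using (2), we get $\sum_v e(v)<\infty$. Put $N=2\operatorname{lcm}(\text{labels of }\Gamma)$. By \eqref{eq:angle}, each $e(v)$ is a multiple of $\pi/N$, and (3) follows.
\end{proof}

We keep $Y$, $\phi$, $o$ and $N$ for the rest of the paper. A \emph{sector} of $Y$ is either of the two closed regions bounded by two geodesic rays that meet only at their common origin. In a sector of angle $\theta$, the ball of radius $R$ about the apex has area at least $\theta R^2/2$. Therefore
\begin{equation}\label{eq:area}
\text{\emph{sectors with disjoint interiors have total angle at most $2M$.}}
\end{equation}
We will also use that a closed, connected, locally convex subset of $Y$ is convex. If it contains no non-flat vertex, it is isometric to a convex subset of $\E^2$.

\section{Local structure of the plane}\label{sec:local}

\subsection{Classification of tiles}
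A tile is \emph{regular} if all its vertices are flat. The two sides of a tile at a flat vertex reveal the type of that vertex: neither is foreign in type I, exactly one is foreign in type II, and both are foreign in types $\triangle$ and $\square$.

\begin{lemma}\label{lem:tiles}
Every regular tile is one of the following.
\begin{enumerate}
\item A \emph{full tile}: all its vertices have type $\triangle$.
\item A \emph{half tile}: it has $m$ consecutive $\triangle$--vertices, and two vertices of type II joined by a non-foreign \emph{long side} of size $m-1$.
\item A \emph{corner tile}: its vertices have types $\triangle$, II, I, II in cyclic order, and the two \emph{long sides} at the vertex of type I have size $m-1$. It is \emph{right} if $m=2$, and \emph{acute} otherwise. The tips of an acute corner tile are its vertices of types $\triangle$ and I.
\item A \emph{brick}: a rectangle with no $\triangle$--vertex, whose sides have sizes $1,m-1,1,m-1$. If $m\ge3$ we speak of its \emph{short} and \emph{long} sides.
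\item A \emph{diamond tile}: a quadrilateral that is not a brick and has $m\ge3$ and four vertices of type I.
\end{enumerate}
In a brick with $m\ge 3$ and in a diamond tile, each half consists of two sides.
\end{lemma}

\begin{proof}
Suppose that some, but not all, vertices have type $\triangle$. Take a maximal run of $s$ consecutive ones, and let $w$ be a vertex next to the run. The side joining $w$ to the run is foreign. It lies on a tile that is not a square, since at most one square meets a $\triangle$--vertex. So $w$ has type II, and the next side is non-foreign of size $m-1$. The same holds at the other end of the run. If these two sides coincide, then $(s+1)+(m-1)=2m$ and we have a half tile. Otherwise $(s+1)+2(m-1)\le2m$, so $s=1$ and we have a corner tile. Its tips are opposite vertices of the $2m$--gon, which determines them when $m\ge3$.

Suppose that there is no $\triangle$--vertex. If $m=2$ the tile is a brick, so let $m\ge3$. All vertices then have type I or II. At a vertex that is not a tip, the sizes of the two sides add up to $m$. So each half consists of two sides. If a tip has type II, the sides there have sizes $1$ and $m-1$, and the tile is a brick. If both tips have type I, no side is foreign and all vertices have type I.
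\end{proof}

\subsection{Axes, rows and borders}
In a non-square brick, both ends of a short side have type II if that side is foreign, and type I otherwise.

\begin{lemma}\label{lem:next}
Assume that all tiles mentioned are regular.
\begin{enumerate}
\item The four tiles at a vertex of type I have parallel axes. In particular, the axis of a diamond tile continues straight through each tip as the axis of another tile. That tile is a diamond tile or an acute corner tile.
\item Let $C$ be a non-square brick or an acute corner tile. Let $wz$ be a long side with $w$ of type II, and let $C'$ be the tile across it. The foreign edge of $C$ at $w$ continues straight as a foreign edge of $C'$. If $z$ has type II, then $C'$ is a brick or a half tile. If $z$ has type I, then $C'$ is a brick or an acute corner tile, and it is a brick if $z$ is a tip of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
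(1) Each side at the vertex joins the source of one of its tiles to the sink of the other. By \eqref{eq:axis} it makes equal alternate angles with the two axes. The two tiles having the vertex as a tip have there sides of sizes $j,j'$ and $m-j,m-j'$ respectively. So if one is a brick then so is the other. Now apply Lemma~\ref{lem:tiles}.

(2) This is read off from Lemma~\ref{lem:tiles}. For the last assertion, if $z$ is a tip of $C$ then it is not a tip of $C'$, whereas the type I vertex of an acute corner tile is a tip.
\end{proof}

A \emph{row} is a sequence of bricks in which consecutive bricks share a non-foreign side of size $m-1$, and each brick meets its two neighbours in opposite sides. By Lemma~\ref{lem:next}(2), in the absence of irregular and corner tiles, the row through a non-square brick with a foreign side continues until it reaches a half tile. It can reach one only if both short sides are foreign.

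The \emph{chamber} of a $\triangle$--vertex is the Euclidean triangle spanned by the centres of its three tiles. Its sides bisect the three edges perpendicularly, and its angles are the numbers $\pi/m$ of the three tiles. Adjacent $\triangle$--vertices determine the same triangle of $\Gamma$, and their chambers are mirror images.

Let $U$ be the union of all chambers. At the centre of a full, half or corner tile, $U$ has angle $2\pi$, $\pi$ or $\pi/m$ respectively. So $U$ is locally convex away from the irregular tiles. A \emph{border} is a maximal straight piece of $\partial U$. In a half tile the border passes through the centre, parallel to the long side. A border continues straight through half tiles until it reaches a corner tile or an irregular tile. Away from such tiles, distinct borders are disjoint.

We will often use the following consequence. If $E\subset Y$ is closed, convex and meets only regular tiles, then each component of $U\cap E$ is convex, and its frontier in $E$ lies in borders. Its chambers belong to the reflection tiling of a single Euclidean triangle group.

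\section{Singular lines and atomic sectors}\label{sec:atomic}

We recall the objects of \cite[Section 5]{HO}. Let $C_{ab}$ be the cell with support $\{a,b\}$ and source $1$, and let $\Delta$ be its sink. For $g\in A_\Gamma$, the subcomplexes
\[
\bigcup_{i\in\Z}ga^iC_{ab},\qquad \bigcup_{k\in\Z}g\Delta^kC_{ab},\qquad \bigcup_{i,k\in\Z}ga^i\Delta^kC_{ab}
\]
are a \emph{thickened plain line}, a \emph{diamond line} and a \emph{diamond-plain flat}. For the last two we require $m\ge3$. A \emph{block} is the union of the cells $gC_{ab}$ with $g$ in one left coset of $\langle a,b\rangle$.

Let $T\subset\Gamma$ be a triangle with equality in \eqref{eq:dim}. Its Davis complex $\D_T$ is the tiling of $\E^2$ dual to the reflection tiling of its Coxeter group, with edges labelled by the vertices of $T$. \emph{Walls} are the reflection lines. The \emph{carrier} of a set is the union of the cells whose centres lie in it. A label-preserving cellular map from a subcomplex of $\D_T$ to $X$ is locally injective and induces directions on the edges. Such a map is
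\begin{itemize}
\item a \emph{Coxeter line} if it is defined on the carrier of a wall, and both boundary lines are directed paths;
\item a \emph{thickened Coxeter line} if it is defined on the carrier of the strip between two parallel walls, and each of these two walls gives a Coxeter line;
\item a \emph{Coxeter flat} if it is defined on $\D_T$, and edges dual to parallel walls point the same way.
\end{itemize}

\begin{definition}\label{def:atomic}
An \emph{atomic sector} is one of the following locally injective cellular maps to $X$, or its image.
\begin{enumerate}
\item A \emph{plain sector}: a quadrant tiled by squares.
\item A \emph{diamond-plain sector}: $\bigcup_{i,k\ge0}ga^{\pm i}\Delta^{\pm k}C_{ab}$, for a fixed choice of the two signs, with $m\ge3$.
\item A \emph{Coxeter-plain sector}: $\bigcup_{i\ge0}z^iL$, where $L$ is half of a Coxeter line, starting at an edge $[g,ga]$ dual to its wall, and $z=ga^{\pm1}g^{-1}$.
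\item A \emph{Coxeter sector}: in a Coxeter flat, the carrier of one of the four sectors formed by two crossing walls that give Coxeter lines.
\item A \emph{Coxeter chromatic half-flat (CCH) of type II}: a label-preserving map on the carrier of a half-plane of $\D_T$ whose boundary wall gives a Coxeter line, such that the carrier of no smaller half-plane is mapped into a Coxeter flat.
\end{enumerate}
The remaining three are half-planes $L_1\cup L_2\cup\cdots$ in which consecutive layers meet along a boundary line.
\begin{enumerate}
\setcounter{enumi}{5}
\item A \emph{CCH of type I}: each layer is a Coxeter line or a thickened one, infinitely many are thickened, and the vertices on the common boundary lines have type O or II.
\item A \emph{diamond chromatic half-flat (DCH)}: each layer is a diamond line, and no tail $\bigcup_{i\ge i_0}L_i$ is mapped into a diamond-plain flat.
\item A \emph{plain chromatic half-flat (PCH)}: each layer is a thickened plain line, and no tail is mapped into a block or consists of squares.
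\end{enumerate}
\end{definition}

\begin{remark}
We compare this with the wording of \cite{HO}. In (1), the boundary rays are automatically plain in the sense of that paper. Indeed, the labels on one ray are all joined by edges labelled $2$ to the first label on the other, so by \eqref{eq:dim} and \cite{vdL} they generate a free group. Our thickened plain lines are a special case of theirs; they are embedded, as one sees from the homomorphisms to the Coxeter group and to $\Z$. In (6), each common boundary line contains vertices of both types, which implies their non-degeneracy condition.

Two points of \cite{HO} have to be read as we have stated them. In (3) only the sign $+$ is displayed there, but the automorphism inverting all generators exchanges the signs. In (7), the layers $L_{i-1}$ and $L_{i+1}$ necessarily touch at the tips of $L_i$, so their disjointness means that they share no edge.
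\end{remark}

\begin{lemma}\label{lem:images}\
\begin{enumerate}
\item The map $\phi$ is locally injective away from the non-flat vertices.
\item Suppose that a brick in a row has image $gC_{ab}$, and that its edge at the source along the boundary of the row is labelled $a$. Then the bricks of the row have images $ga^iC_{ab}$, in order. The element $gag^{-1}$ shifts the image of each boundary line by one edge.
\item The images of a diamond tile and its four neighbours do not lie in one diamond-plain flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along sides this follows from reducedness. At a flat vertex, Lemma~\ref{lem:angle} shows that any two edges differ in label or in direction.

(2) A side shared by consecutive bricks has levels $1,\dots,m$ in one and $0,\dots,m-1$ in the other, by (R). So the next source is $ga$. The shared side starts there with $b$, so the boundary edge at that source is again labelled $a$. The same argument applies backwards.

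(3) Let $g$ be the source of the image of the tile, and suppose that all five images lie in a diamond-plain flat. Let $w_0$ be the image of $\Delta$ in the Coxeter group. The sources of the cells of the flat project into $\bar g\{1,s,w_0,sw_0\}$ for some $s\in\{a,b\}$. The two vertices of the tile that are not tips are sources of neighbours. They must therefore project to $\bar gs$ and $\bar gsw_0$, and have levels $1$ and $m-1$. This makes the tile a brick, a contradiction.
\end{proof}

\section{Orientation of walls}\label{sec:walls}

A \emph{wall} of $Y$ is a straight segment, ray or line made of sides of chambers. Each side of a chamber is co-oriented by the directed edge that crosses it. For a tile with centre $p$, let $u(p)$ be the vector from its source to its sink. Every edge of the regular polygon has positive inner product with $u(p)$. Hence
\begin{equation}\label{eq:u}
\text{\emph{every wall through $p$ points to the side containing $u(p)$.}}
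\end{equation}
In particular the co-orientation is constant along a wall.

If $p$ is the centre of a half tile, then $u(p)$ makes the angle $\pi/2m$ with the border, by \eqref{eq:axis}. The other walls through $p$ make angles of at least $\pi/m$ with the border. So reflecting $u(p)$ in the border reverses the border and no other wall.

A wall is \emph{directed} if all walls meeting it transversally point towards the same end of it. The edges on the boundary of its carrier are dual to these walls, so the carrier of a directed line is mapped to a Coxeter line.

Recall that the walls of a Euclidean triangle group are the lines $\alpha=k$, where $k\in\Z$ and $\alpha$ runs over a root system of type $A_2$, $B_2$ or $G_2$ \cite[Chapter VI]{Bou}. A centre is \emph{special} if walls of all directions of the reflection tiling pass through it. Special centres recur periodically along every wall.

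\begin{lemma}\label{lem:saddle}
Let $P$ be a parallelogram that is a union of chambers and meets only regular tiles. It is impossible for two opposite sides of $P$ to point outwards while the other two point inwards. This remains true after reversing any sides of $P$ that lie in borders.
\end{lemma}

\begin{proof}
After the reversals, the co-orientations of the walls of $P$ through any centre $p$ are still induced by a single vector $u(p)$. For a half tile we saw this above. For a corner tile there are only two walls.

Suppose that the forbidden pattern occurs. Between two parallel walls pointing away from each other there are two consecutive such walls, and likewise for walls pointing towards each other. So we may assume that
\[
P=\{i\le\alpha\le i+1,\ \ j\le\beta\le j+1\}
\]
for roots $\alpha,\beta$, with the $\alpha$--sides pointing out and the $\beta$--sides pointing in. The diagonals of $P$ lie on the lines $\alpha-\beta=i-j$ and $\alpha+\beta=i+j+1$.

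In each of the three root systems, either one of $\alpha\pm\beta$ is a root, or both $(\alpha\pm\beta)/2$ are roots. The first alternative holds whenever $\alpha$ and $\beta$ are not orthogonal, and the orthogonal pairs are checked at a glance. One of the integers $i-j$ and $i+j+1$ is even. So in either case a diagonal of $P$ is a wall.

Replacing $\beta$ by $-\beta$ if necessary, assume that this diagonal joins $(i,j)$ to $(i+1,j+1)$. At the first end $\alpha(u)<0<\beta(u)$, and at the second $\beta(u)<0<\alpha(u)$. Thus $(\alpha-\beta)(u)$ has opposite signs at the two ends, although the diagonal has constant co-orientation.
\end{proof}

\section{Corners and borders}\label{sec:corners}

\subsection{Finiteness of corners}
Let $K$ be a closed ball about $o$ whose interior contains all irregular tiles. We consider two kinds of \emph{region}. One is a maximal union of chambers connected through their sides. The other is a maximal union of non-square tiles connected through non-foreign sides. Outside $K$, each region is a locally convex surface with polygonal boundary. For the second kind this holds because the region has angle $2\pi$, $\pi$ or $\pi-\pi/m$ at a vertex of type I, II or $\triangle$ respectively.

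A \emph{hinge} is a boundary component of a region that misses $K$ and consists of two rays meeting at an interior angle in $[\pi/2,\pi)$.

\begin{lemma}\label{lem:hinge}
There are only finitely many hinges.
\end{lemma}

\begin{proof}
A region missing $K$ is convex and flat. If it has a hinge, it is the sector bounded by that hinge. Regions of the same kind have disjoint interiors, so by \eqref{eq:area} there are finitely many such sectors.

Only finitely many regions meet $K$. Each hinge of such a region cuts off, on the side away from the region, a sector of angle greater than $\pi$. These sectors are pairwise disjoint, since the region is connected and contains all its hinges. Apply \eqref{eq:area} again.
\end{proof}

\begin{prop}\label{prop:corners}
There are only finitely many corner tiles.
\end{prop}

\begin{proof}
Start at an acute corner tile and cross one of its long sides. The type I end of this side is a tip, so by Lemma~\ref{lem:next}(2) the next tile is a brick, provided that it is regular. The non-foreign short side of this brick leads to a tip of type I, and we can repeat the step. We obtain a row, bounded on one side by a straight path of foreign edges issuing from the $\triangle$--vertex. The row is infinite or reaches a tile meeting $K$.

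The corner tile can be recovered by following the row backwards. So only finitely many acute corner tiles have a row that reaches $K$. For every other one, the two foreign rays form a hinge of angle $\pi-\pi/m$. By Lemma~\ref{lem:hinge}, there are finitely many acute corner tiles.

Enlarge $K$ to contain a large neighbourhood of all irregular tiles and acute corner tiles. We claim that no border $B$ missing $K$ joins two right corner tiles. Otherwise, consider the rectangle $P$ with base $B$, on the side of its chambers, whose top lies on the next parallel line of the reflection tiling. The two perpendicular borders at the ends of $B$ reach the top, since an earlier right corner would produce a nearer wall parallel to $B$. By convexity, $P$ is a union of chambers. Three of its sides lie in borders, so we can reverse them to create the pattern forbidden by Lemma~\ref{lem:saddle}. This proves the claim.

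Only finitely many borders meet $K$. So for all but finitely many right corner tiles, both borders are rays missing $K$, and they form a hinge. Lemma~\ref{lem:hinge} finishes the proof.
\end{proof}

From now on $K$ also contains all corner tiles in its interior. Outside $K$, borders and lines of axes of diamond tiles are straight and do not end.

\subsection{Orientation along the borders}

\begin{lemma}\label{lem:directed}\
\begin{enumerate}
\item Every ray contained in a border has a directed subray.
\item If a strip missing $K$ is a union of chambers and is bounded by two borders, then both borders are directed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be the ray, and let $W$ be the next parallel line of the reflection tiling on the side of the chambers. Far from $K$, a border entering the strip between $B$ and $W$ would cross $B$. So a half-strip between them is a union of chambers.

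Reverse $B$ if necessary, so that $B$ and $W$ both point out of the half-strip or both point into it. In the first case, Lemma~\ref{lem:saddle} shows that no two parallel transversal walls point towards each other. In the second, no two point away from each other. Either way, the co-orientation in each transversal direction changes at most once, and so is eventually constant. At a special centre on $B$, the vector $u$ is adjacent to $B$, so the walls of all transversal directions point towards the same end. Hence a subray is directed.

(2) We can make both borders point out, and we can make both point in. So the co-orientation is constant in each transversal direction, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:columns}
Let $B$ be a line in a border, or a ray in a border starting at the centre of a non-square half tile. Cross the long sides of the half tiles along $B$, and continue in the same direction. As long as we stay outside $K$, we meet successive \emph{columns} of bricks parallel to $B$, until a whole column consists of the half tiles of a parallel border.

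Each column of bricks is labelled like the carrier of $B$, and the vertices between columns have type O or II. If $B$ is directed, each column is mapped to a Coxeter line or to half of one.
\end{lemma}

\begin{proof}
The long sides form a straight path whose vertices have type II. So the tiles across it have the same supports as the half tiles, and are separated by foreign edges with the same labels. Each of these tiles is a brick or a half tile. If one is a half tile, its border runs through all of them. Otherwise all are bricks. Each vertex on their far sides then lies on a foreign edge and on a non-square brick, so it has type II, and the step can be repeated. The last assertion holds because opposite edges of a cell point the same way.
\end{proof}

\section{Development along generic rays}\label{sec:rays}

\subsection{Generic rays}
Outside $K$, call a direction \emph{special} if its angles with the sides of the tiles are multiples of $\pi/N$. By \eqref{eq:angle}, this condition is invariant under parallel transport. Sides, axes and walls are special. A geodesic ray $r$ from $o$ is \emph{generic} if, outside $K$, it is not special and meets no vertex or centre.

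Fix a generic ray $r$. Let $\varepsilon>0$ be smaller than its angle with every special line, and choose $t_0$ with $t_0\sin\varepsilon$ greater than the radius of $K$. Let $\Omega$ be the union of the rays from $r(t_0)$ that make an angle of at most $\pi-\varepsilon$ with the forward direction of $r$. By CAT(0) comparison, $d(o,\Omega)\ge t_0\sin\varepsilon$. So $\Omega$ misses $K$, and we may identify it with a Euclidean sector of angle $2\pi-2\varepsilon$.

A special line that crosses $r$ after $t_0$ lies in $\Omega$. So does the half-plane \emph{beyond} it, by which we mean the one containing a tail of $r$. We call a tile or line \emph{far} if it meets $r$ at a sufficiently late time. Thus far borders, and the axes of far diamond tiles, extend to complete lines of the same kind.

Let $\cL$ be a non-empty set of unoriented special directions. The lines through $r(t)$ with these directions cut the plane into sectors. Let $\Sigma_\cL(t)$ be the closed one containing a tail of $r$; it is a half-plane if $\cL$ has one element. A line with direction in $\cL$ that meets $\Sigma_\cL(t)$ also meets $r([t,\infty))$. Tiles have bounded diameter, so for large $t$ we obtain:
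\begin{equation}\label{eq:cross}
\parbox{0.82\textwidth}{\emph{if a line with direction in $\cL$ passes through a tile meeting $\Sigma_\cL(t)$, then it crosses $r$ after time $t-c$, with $c$ independent of $t$.}}
\end{equation}

\begin{prop}\label{prop:ray}
To each generic ray $r$ one can assign a set $\cL$ of one or two special directions with the following properties.
\begin{enumerate}
\item For all large $t$, the sector $\Sigma_\cL(t)$ contains a subcomplex, at finite Hausdorff distance from it, on which $\phi$ is an atomic sector.
\item Every generic ray with a tail in $\Sigma_\cL(t)$ is assigned the same directions.
\end{enumerate}
\end{prop}

\begin{proof}
We distinguish four cases according to the tiles that $r$ meets. Full tiles and bricks are never adjacent. So if neither of the first two cases occurs, then one of the last two does. Local injectivity always follows from Lemma~\ref{lem:images}(1).

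\medskip\noindent\emph{Case 1: $r$ meets infinitely many diamond tiles.}
Call a bi-infinite sequence of tiles $(C_k)$ a \emph{chain} if the sink $v_k$ of each $C_k$ has type I and is the source of $C_{k+1}$. A far diamond tile lies in a chain, by Lemma~\ref{lem:next}(1), and this chain is mapped to a diamond line.

Let $w_k$ be the vertex of $C_k$ beyond the axis. The two sides of $C_k$ at $w_k$ are non-foreign, so $w_k$ has type I. The tile between $C_k$ and $C_{k+1}$ on that side has sides $w_kv_k$ and $v_kw_{k+1}$. By Lemma~\ref{lem:angle}, its source is $w_k$ and its sink is $w_{k+1}$. These tiles therefore form a parallel chain, sharing a boundary line with the first.

Repeating this fills a half-plane with chains. Every tail contains diamond tiles, so by Lemma~\ref{lem:images}(3) we have a DCH. We let $\cL$ consist of the direction of the axes.

\medskip\noindent\emph{Case 2: $r$ meets infinitely many half tiles.}
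The far borders are disjoint complete lines, so they are parallel. Let $\cL$ consist of their direction. Every border entering the half-plane beyond one of them has this direction, since otherwise it would cross another of them.

So the borders cut this half-plane into strips, and every second strip is a union of chambers. By Lemma~\ref{lem:directed}(2), the carriers of these strips are mapped to thickened Coxeter lines. By Lemma~\ref{lem:columns}, the gap between two consecutive carriers is filled by columns mapped to Coxeter lines, and all vertices on the common boundaries have type O or II. This is a CCH of type I.

\medskip\noindent\emph{Case 3: a tail of $r$ meets only full tiles.}
Apply \eqref{eq:cross} to the set of all special directions. It shows that a narrow sector around a tail of $r$ meets no half tile, and so is covered by chambers of one reflection tiling. For each direction of this tiling, consider the co-orientations of the walls crossed by $r$.

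\smallskip\emph{(a) Suppose that in some direction $\alpha$ the co-orientation changes infinitely often.}
Put $\cL=\{\alpha\}$ and $H=\Sigma_\cL(t)$. Let $Z$ be the component of $U\cap H$ containing a tail of $r$; it is convex. If $Z\ne H$, its frontier contains part of a border. By \eqref{eq:cross} this border is transversal to $\alpha$, so it contains a ray in $Z$. That ray meets all far $\alpha$--walls, contrary to Lemma~\ref{lem:directed}(1). So $Z=H$.

Among the $\alpha$--walls in $H$ there are pairs pointing away from each other and pairs pointing towards each other. By Lemma~\ref{lem:saddle}, the co-orientation in every other direction is constant on $H$. Choose special centres $p,p'$ on oppositely co-oriented $\alpha$--walls. The vectors $u(p)$ and $u(p')$ are separated by the direction $\alpha$ and by no other wall direction. So some vector on the segment between them is parallel to $\alpha$ and induces the co-orientation of every transversal wall. Thus all $\alpha$--walls are directed.

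A Coxeter flat is an embedded copy of $\D_T$, as one sees in the Coxeter group, and its parallel walls point the same way. So the carrier of a half-plane in $H$ bounded by an $\alpha$--wall is a CCH of type II.

\smallskip\emph{(b) Suppose that in every direction the co-orientation is eventually constant.}
By \eqref{eq:u}, these constant values are induced by the vector $u=u(p)$ of a special centre $p$ deep in the narrow sector. Let $\cL$ consist of the two wall directions adjacent to $u$, that is, those bounding its Weyl chamber. Let $Z$ be the component of $U\cap\Sigma_\cL(t)$ containing a tail of $r$.

If $p'\in Z$ is a special centre interior to $\Sigma_\cL(t)$, the two walls through $p'$ with directions in $\cL$ reach $r$ within the convex set $Z$. They are therefore co-oriented by $u$. These two conditions determine the Weyl chamber, so $u(p')=u$.

Suppose that $Z\ne\Sigma_\cL(t)$. Then a border in the frontier of $Z$ passes through the interior of the sector. It does not cross $r$ there, so its direction is not in $\cL$ and it contains a ray in $Z$. At a special centre $p'$ on this ray, the border is adjacent to $u(p')=u$. So its direction is in $\cL$ after all, a contradiction.

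Hence $Z=\Sigma_\cL(t)$. Every wall meeting a sufficiently deep subsector passes through a special centre interior to $Z$, and so is co-oriented by $u$. Co-orient all walls of $\D_T$ by $u$. The boundary of every cell then reads a relator, so the restriction of $\phi$ to the carrier of this subsector extends to a Coxeter flat. In that flat the walls with directions in $\cL$ are directed. Placing the apex at a special centre, we obtain a Coxeter sector.

\medskip\noindent\emph{Case 4: a tail of $r$ meets only bricks.}
The sides of these bricks run in two perpendicular \emph{grid directions}. A non-square brick without foreign sides has only non-square neighbours. So exactly one of the following three subcases occurs.

\smallskip\emph{(a) A tail of $r$ meets only squares.}
Let $\cL$ consist of the grid directions. We claim that every tile meeting the interior of $\Sigma_\cL(t)$ is a square brick. If not, follow a path in the sector from $r$, avoiding vertices, to the first exception. It is adjacent to a square brick, so it is a half tile or a non-square brick with a foreign side. Its border or row has a grid direction.

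A half tile is excluded by \eqref{eq:cross}. In the other case, follow the row within the sector towards $r$. It cannot reach $r$, so it ends at a half tile meeting the sector. The border of that tile has a grid direction, and \eqref{eq:cross} excludes this too. The claim follows, and we have a plain sector.

\smallskip\emph{(b) A tail of $r$ meets only non-square bricks without foreign sides.}
By Lemma~\ref{lem:next}(1), these bricks have parallel axes, and their short sides are parallel too. Let $\cL$ consist of these two directions. We claim that every tile meeting the interior of $\Sigma_\cL(t)$ is such a brick.

A first exception, chosen as in (a), has a vertex of type I. So it is a diamond tile or a brick with exactly one foreign side. In the first case, its axis has direction in $\cL$ and extends to a line of diamond tiles. In the second, its row has direction in $\cL$ and never ends, by Lemma~\ref{lem:next}(2). Either would cross $r$ by \eqref{eq:cross}, and the claim follows.

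Start at a brick deep in the sector, with image $gC_{ab}$ and with $a$ as in Lemma~\ref{lem:images}(2). Moving $i$ steps along its row and then $k$ steps along the axes leads to a brick with image $ga^i\Delta^kC_{ab}$. So we have a diamond-plain sector.

\smallskip\emph{(c) The ray meets infinitely many non-square bricks with a foreign side.}
Take a far one and draw its row horizontally, with $r$ heading upwards and to the right.

Suppose first that the row is bi-infinite, and let $\lambda$ be its upper boundary. At a vertex of $\lambda$, the two lower bricks share a non-foreign side of size $m-1$. So the vertex has type II with $\lambda$ foreign, or type I with $\{j,j'\}=\{1,m-1\}$. In both cases the two upper tiles have a common support, say with label $m'$, and share a non-foreign side of size $m'-1$. Each upper tile thus has consecutive sides of sizes $m'-1,1,m'-1$. It is therefore a brick, and the upper tiles form another bi-infinite row.

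Repeating this fills a half-plane with rows. They are mapped to thickened plain lines by Lemma~\ref{lem:images}(2). Every tail contains foreign sides and non-square tiles, so we have a PCH. We let $\cL$ consist of the horizontal direction.

Suppose instead that the row ends at a half tile. The border of that tile is vertical and contains an upward ray in $\Omega$. This cannot happen on the right, since the border would cross $r$. So the row ends on the left and is infinite to the right. Every column provided by Lemma~\ref{lem:columns} contains a brick of this row. Hence the quadrant between the row and the border is filled with columns of bricks.

By Lemma~\ref{lem:directed}(1), above some height each column is mapped to half of a Coxeter line. The horizontal layers of the quadrant are rows, and adjacent rows share a boundary line. By Lemma~\ref{lem:images}(2), a single element $z$ shifts all their images by one brick. So we have a Coxeter-plain sector, and we let $\cL$ consist of the grid directions.

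\medskip
In every case we may discard initial layers or move the apex deeper, which gives (1). In every case we have also described the tiling of $\Sigma_\cL(t)$. The description shows that another generic ray with a tail there falls into the same case and subcase, with the same directions. In the half-plane cases this is because it crosses all but finitely many of the same layers. This gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\phi\colon Y\to X$ from Proposition~\ref{prop:plane}. The rays from $o$ foliate $Y\setminus K$. Along $\partial K$ their direction turns strictly monotonically, through a finite total angle. So finitely many of them are special, and these cut $Y\setminus K$ into finitely many \emph{pieces}. Each piece contains generic rays, and is at finite Hausdorff distance from a flat sector of angle $\pi/N$ with special sides. Consequently, if a sector $\Sigma_\cL(t)$ contains a tail of one generic ray of a piece, then it contains tails of all of them, and the piece lies in a bounded neighbourhood of it.

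Choose generic rays $r_1,r_2,\dots$ one at a time, and let $\Sigma_i(t)$ be the sectors given by Proposition~\ref{prop:ray}. Choose each ray with no tail in any earlier sector, for as long as this is possible. The rays lie in different pieces, so the process stops at some $r_n$. Then $\Sigma_1(t)\cup\dots\cup\Sigma_n(t)$ is at finite Hausdorff distance from $Y$, for every large $t$.

Fix a large $t_1$, and let $i<j$. The intersection $\Sigma_i(t_1)\cap\Sigma_j(t_1)$ is a convex Euclidean polygon with finitely many sides, possibly empty or unbounded. If it contained a sector, it would contain a tail of a generic ray. By Proposition~\ref{prop:ray}(2), the sectors $\Sigma_i(t_1)$ and $\Sigma_j(t_1)$ would then be at finite Hausdorff distance. So $\Sigma_i(t_1)$ would contain a tail of $r_j$, contrary to our choice.

Hence the discs in this intersection have bounded radius. But a point of $\Sigma_i(t)\cap\Sigma_j(t)$ is the centre of such a disc whose radius tends to infinity with $t$. So the sectors $\Sigma_i(t)$ are pairwise disjoint for large $t$. By \eqref{eq:area}, $n\le 2MN/\pi$.

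Let $S_i\subset\Sigma_i(t)$ be the subcomplexes given by Proposition~\ref{prop:ray}(1). They satisfy (1)--(3) of the theorem. Since $\phi$ is Lipschitz, $Q$ is at finite Hausdorff distance from $\phi(S_1)\cup\dots\cup\phi(S_n)$.\qed

\end{document}
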